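\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
\textbf{ON THE COMPLEX ENERGY OF A WEAKLY BOUND PARTICLE AND ITS
STABILIZATION BY A MAGNETIC FIELD OF ARBITRARY STRENGTH AND DIRECTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract.}
\end{center}

\textit{A particle of spin 0 or 1/2 bound by a zero-range potential is
considered in constant electric and magnetic fields. The exact equation for
its complex energy is written with integrals that converge in the whole
complex plane. It is solved under the single condition that the barrier
exponent is large, and this condition is shown to cover every narrow level
below the Landau threshold. The shift and the width are obtained with error
bounds uniform in the magnetic field, in the angle between the fields and in
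the scattering length. It is proved that the exact width of such a level
strictly decreases as the magnetic field grows, without any upper limit on
this field and for either spin. The electric field that destroys the narrow
level scales as $(|W_0|+\hbar\omega_H)^{3/2}$.}

\begin{center}
\textbf{I. Introduction. Statement of the problem.}
\end{center}

The decay of a weakly bound state in constant electric and magnetic fields
is a basic nonperturbative problem in the physics of negative ions and
impurity centres, and it has a large literature (see, for example,
\cite{DD1,DD2,KPP,DM,AP,Pop,Man,Kar,RKM,RMA,RK}). Three questions need
further work even for the $\delta$-potential. First, the exact equation for
the complex energy \cite{Pop} contains a time integral which diverges for a
decaying state. Rodionov, Mandel and Arbuzova \cite{RMA} replaced it by an
explicit equation with finite integrals, but gave no bound on the error.
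Second, the width is known from asymptotic formulas, and to our knowledge no
error bound covers weak and strong magnetic fields and all angles together.
Third, there are opposite statements about stabilization. According to
\cite{DM,Pop} the magnetic field slows the decay. According to
\cite{RKM,RMA} the width of an electron level grows linearly with a strong
magnetic field, and in \cite{RK} a strong field is again said to increase the
instability. To settle this one needs the sign of the derivative of the
\textit{exact} width.

We use the units $\hbar=2m=1$. Let $F=eE>0$ be the electric force,
$h=\hbar\omega_H\ge0$ the cyclotron energy, $B=h/2$, and
$\varphi\in[0,\pi/2]$ the angle between the fields. We write
$F_\parallel=F\cos\varphi$ and $F_\perp=F\sin\varphi$. The Hamiltonian and the
boundary condition that defines the well \cite{Alb} are
\begin{equation}\label{ham}
\hat H=(\vec p+\vec{\mathcal A})^2+\vec F\cdot\vec r+\sigma h,\qquad
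\psi=\mathrm{const}\cdot\Big(\frac1r-\kappa\Big)+o(1)\quad(r\to0).
\end{equation}
Here $\vec{\mathcal A}=\frac12\vec B\times\vec r$, and $\sigma=0$ or
$\pm1/2$ is the conserved spin projection. For $\kappa>0$ the well has the
level $W_0=-\kappa^2$. The notation of \cite{RMA} corresponds to $\kappa=1$,
but we allow any real $\kappa$. The complex energy $W$ is counted from the
lowest Landau level with the same spin:
\begin{equation}\label{lam}
W=(1/2+\sigma)h-\lambda,\qquad \Gamma=2\im\lambda .
\end{equation}

Our purpose is to solve the exact equation for $\lambda$ with controlled
errors and to find how $\Gamma$ depends on the fields. Unless stated
otherwise, the constants $C$, $N$ and those implied by $O(\cdot)$ and
$\asymp$ are \textit{absolute}: they do not depend on $F,h,\varphi,\kappa$.
The sign $\asymp$ means that a ratio lies between two positive constants.

In the second Section we prove an inequality for the Green function in
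complex time. It turns the exact equation into $D(\lambda)=0$, where $D$ is an
entire function for every field configuration.

In the third Section this equation is solved. The only condition is
$A\ge A_*$, where $A$ is the barrier exponent and $A_*$ is an absolute
constant. The width is given by formula (\ref{width}) with relative error
$O(1/A)$. We also prove the converse: every sufficiently narrow level below
the threshold has large $A$ and coincides with the solution found.

In the fourth Section we obtain the main physical result, inequalities
(\ref{mono}). Throughout the region $A\ge A_*$ the exact width strictly
decreases with $h$ and $\varphi$ and strictly increases with $F$. In
particular, if $F\le4\kappa^3/(3A_*)$, it decreases on the whole half-line
$0\le h<\infty$, for every angle and spin. We then treat the critical
electric field and several limiting configurations.

\begin{center}
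\textbf{II. The Green function in complex time and a convergent form of the
exact equation for the complex energy}
\end{center}

The time-dependent Green function in the absence of the well is known
(\cite{Pop}; formulas (8), (9), (11) of \cite{RMA}). At coinciding points and
with $\tau=it$ it equals $(4\pi)^{-1}w(\tau)\exp[S(\tau)-(1/2+\sigma)h\tau]$,
where
\begin{equation}\label{wS}
w(\tau)=\frac{h}{2\sqrt{\pi\tau}\,(1-e^{-h\tau})},\qquad
S(\tau)=\frac{F_\parallel^2\tau^3}{12}+\frac{F_\perp^2\tau^2}{4B}L(B\tau),
\end{equation}
\begin{equation}\label{L}
L(u)=\coth u-\frac1u=\sum_{n\ge1}\frac{2u}{u^2+\pi^2n^2}.
\end{equation}
At $h=0$ all formulas are understood as limits. Both $w$ and $S$ are analytic
for $\re\tau>0$.

For $u>0$ the function $L(u)$ increases, and $L(u)/u$ decreases from $1/3$.
Hence on the positive axis $S\le F^2\tau^3/12$, the ratio $S/\tau^2$
increases, and $S/\tau^3$ does not increase. Thus
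\begin{equation}\label{hom}
2S\le\tau S'\le3S .
\end{equation}
For $z=|z|e^{i\theta}$ with $|\theta|<\pi/2$ we also have
\begin{equation}\label{cos}
|z^2+\pi^2n^2|\ge\re\big[e^{-i\theta}(z^2+\pi^2n^2)\big]
=(|z|^2+\pi^2n^2)\cos\theta .
\end{equation}
Therefore $|S(\tau)|\le S(|\tau|)/\cos(\arg\tau)$.

Consider now a vertical line $\tau=c+iy$, $c>0$. When $Bc$ is small it passes
close to the cyclotron poles of $S$, and we must show that they do no harm.
Put $z=u+iv$ with $u>0$. From
\[
\coth z=\frac{\sinh u\cosh u-i\sin v\cos v}{\sinh^2u+\sin^2v}
\]
we find, on completing the square,
\begin{align*}
u^2\coth u-\re(z^2\coth z)
&=\frac{u^2\coth u\,\sin^2v-2uv\sin v\cos v+v^2\sinh u\cosh u}
{\sinh^2u+\sin^2v}\\
&=v^2\tanh u+\coth u\,
\frac{(u\sin v-v\tanh u\,\cos v)^2}{\sinh^2u+\sin^2v}.
\end{align*}
The last expression is at least $v^2L(u)$, because
$\tanh u-L(u)=1/u-2/\sinh2u>0$. The transverse part of $S$ is
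$F_\perp^2(z^2\coth z-z)/4B^3$ with $z=B\tau$. For the longitudinal part we
use $\re\tau^3=c^3-3cy^2$. Together they give, for all fields and angles,
\begin{equation}\label{key}
\re S(c+iy)\le S(c)\Big(1-\frac{y^2}{c^2}\Big).
\end{equation}
The uniformity of all our estimates rests on this inequality. Letting
$y\to0$ in it, we also get $S''(c)\ge2S(c)/c^2$.

Let the contour $\mathcal C_c$ run from $0$ to $c$ and then vertically to
$c+i\infty$. For $\im W>0$ and real $W'$ the integral of $e^{(W-W')\tau}$ along
it is $(W'-W)^{-1}$. So the stationary Green function $G$ is the integral of
the time-dependent one, multiplied by $e^{W\tau}$, along $\mathcal C_c$.
Subtracting
$1/r=\int_{\mathcal C_c}(4\pi\tau^3)^{-1/2}e^{-r^2/4\tau}d\tau$ in the usual
way, we obtain $4\pi G=1/r-\kappa+D(\lambda)+o(1)$, where
\begin{equation}\label{D}
D(\lambda)=\kappa+\int_{\mathcal C_c}
\Big[w(\tau)e^{S(\tau)-\lambda\tau}-\frac1{2\sqrt\pi\,\tau^{3/2}}\Big]d\tau .
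\end{equation}
The Green function of the full problem (\ref{ham}) has $D$ as its
denominator \cite{Alb}. The quasistationary levels are the zeros of the
analytic continuation of $D$.

By (\ref{key}) the first term of the integrand has Gaussian decay on the
vertical ray for every complex $\lambda$. By Cauchy's theorem the integral
does not depend on $c$. Thus \textit{formula (\ref{D}) defines an entire
function, and the exact equation for the complex energy is $D(\lambda)=0$.}
For $\im W>0$ the contour may be moved to the imaginary axis, which gives the
traditional equation (\cite{Pop}; formula (17) of \cite{RMA}). The divergence
discussed in \cite{RMA} belongs only to that choice of contour. Deforming the
contour is a standard device; inequality (\ref{key}) makes it work for all
configurations at once, including crossed fields.

The spin does not enter (\ref{D}), since the well is spin independent and
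$\sigma h$ is an additive constant. So $\Gamma$ is the same for
$\sigma=0,\pm1/2$. This point is elementary, and for the depth of the level
at $F=0$ it was noted in \cite{RK}.

We shall need the sign of $\im D$ on the real axis. For real $x$,
\begin{equation}\label{ImD}
\im D(x)=\frac12\int_{-\infty}^{\infty}w(\tau)e^{S(\tau)-x\tau}\,dy,
\qquad\tau=c+iy .
\end{equation}
For $a,b\ge0$ with $a+b>0$ define in the same way
\[
J_{a,b}(x)=\frac12\int_{-\infty}^{\infty}(4\pi\tau)^{-1/2}
e^{a\tau^3+b\tau^2-x\tau}\,dy .
\]
The known formula
$\int_{-\infty}^\infty\mathrm{Ai}^2(x)e^{x\tau}dx=(4\pi\tau)^{-1/2}e^{\tau^3/12}$
shows that $J_{a,0}(x)$ is a positive multiple of
$\mathrm{Ai}^2(x/(12a)^{1/3})$. For $b>0$ the function $J_{a,b}$ is the
convolution of a Gaussian with $J_{a,0}$, or with a positive multiple of
$(-x)_+^{-1/2}$ if $a=0$. Hence $J_{a,b}(x)>0$ for $x\ge0$.

Now $\im D/4\pi^2$ is the density of states at the origin in the absence of
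the well. For $h>0$ it is a sum of nonnegative contributions of the Landau
levels. The lowest level corresponds to replacing $\coth B\tau$ and
$1-e^{-h\tau}$ by unity in (\ref{wS}). It contributes
$hJ_{a,b}(x+F_\perp^2/h^2)$ to $\im D$, with $a=F_\parallel^2/12$ and
$b=F_\perp^2/2h$. For $h=0$, formula (\ref{ImD}) gives
$\im D(x)=\int_x^\infty J_{F^2/12,0}(x')\,dx'$. Therefore
\begin{equation}\label{pos}
J_{a,b}(x)>0,\qquad \im D(x)>0\qquad(x\ge0).
\end{equation}

Finally, at $F=0$ and $\re\lambda>0$ the contour can be laid along the real
axis. This gives the known function \cite{DD2}
\begin{equation}\label{D0}
D_0(\lambda)=\kappa+\tfrac12\sqrt h\;\zeta(1/2,\lambda/h),
\end{equation}
where $\zeta$ is the Hurwitz function. For $h>0$ it decreases from $+\infty$
to $-\infty$ on the positive axis. Its unique zero $\lambda_0$ is the binding
energy in the magnetic field alone. For $h=0$ the zero exists if $\kappa>0$
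and equals $\kappa^2$.

\begin{center}
\textbf{III. Solution of the equation for an arbitrary configuration of the
fields and the range of its validity}
\end{center}

For $x>0$ introduce the barrier exponent
\begin{equation}\label{A}
A(x)=\max_{\tau>0}\,[x\tau-S(\tau)] .
\end{equation}
Since $S$ is strictly convex, the maximum is reached at a single point $T$,
determined by
\begin{equation}\label{T}
S'(T)=\tfrac14F^2T^2\,[1-L^2(BT)\sin^2\varphi]=x .
\end{equation}
This is the sub-barrier time of the imaginary time method \cite{KPP,Pop}.

The problem is invariant under the scaling $\tau\to\tau/s$,
$(\lambda,h)\to s(\lambda,h)$, $F\to s^{3/2}F$, $\kappa\to s^{1/2}\kappa$,
which leaves $A$ unchanged. We first study $D$ near an arbitrary point $x$
where $A=A(x)$ is large, and choose the units so that $x=1$. Then (\ref{hom})
gives
\begin{equation}\label{size}
\frac T3\le S(T)\le\frac T2,\qquad \frac T2\le A\le\frac{2T}3,\qquad
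S(\tau)\le\frac{\tau^2}{2T}\le\frac\tau2\quad(0\le\tau\le T).
\end{equation}

Several integrals of one type will occur. We call a function $f$
\textit{regular} if it is analytic for $\re\tau>0$, positive for $\tau>0$,
and satisfies
\begin{equation}\label{reg}
|f(\tau)|\le Cf(c)\Big(\frac{|\tau|}c\Big)^N\quad(c=\re\tau),\qquad
\frac{1}{C\sqrt s}\le\frac{f(sc)}{f(c)}\le Cs^N\quad(s\ge1).
\end{equation}
If $f$ is regular, so is $\tau f$. The function $P(\tau)=\tau w(\tau)$ is
regular, because $|1-e^{-h\tau}|\ge1-e^{-hc}$ and
$P\asymp\tau^{-1/2}(1+h\tau)$ on the positive axis. Put
\[
I_f(\lambda)=\int_{\mathcal C_T}fe^{S-\lambda\tau}d\tau,\qquad
I_f^0(\lambda)=\int_0^\infty fe^{-\lambda\tau}d\tau,\qquad M=I^0_P(1).
\]
Then $D'=-I_P$ and $D_0'=-I_P^0$. By (\ref{reg}) we have
$f(\tau)\le Cf(1)(\tau^{-1/2}+\tau^N)$ for $\tau>0$, and
$I_f^0(1)\asymp f(1)$. In particular $M\asymp P(1)\asymp1+h$.

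Let $|\lambda-1|\le1/8$. On the vertical part of $\mathcal C_T$,
inequalities (\ref{key}) and (\ref{size}) give
\[
\re(S-\lambda\tau)\le\frac T2-\frac{y^2}{3T}-\frac{7T}8+\frac y8
\le-\frac T3-\frac{y^2}{6T},
\]
where we used $y/8\le y^2/6T+3T/128$. So this part contributes
$O(f(1)e^{-T/4})$ to $I_f$. The same bound holds for the part $\tau>T$ of
$I_f^0$. On the segment $[0,T]$, by (\ref{size}),
\[
0\le e^S-1\le\frac{\tau^2}{2T}e^{\tau/2},\qquad
0\le e^S-1-S\le\frac{\tau^4}{8T^2}e^{\tau/2}.
\]
We integrate these bounds against $e^{-7\tau/8}$, for $f$ and for $w=P/\tau$.
In the whole disc we obtain
\begin{equation}\label{I}
I_f(\lambda)=I_f^0(\lambda)+O\big(f(1)/A\big)
=I_f^0(1)\big[1+O(|\lambda-1|+1/A)\big],
\end{equation}
\begin{equation}\label{Dexp}
D(\lambda)=D_0(\lambda)+\int_0^\infty wSe^{-\lambda\tau}d\tau+O(M/A^2).
\end{equation}
The integral in (\ref{Dexp}) and its derivative in $\lambda$ are $O(M/A)$,
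since $S(\tau)\le(\tau^2+\tau^3)/2T$ for all $\tau>0$.

Imaginary parts on the real axis are exponentially small and must be found
separately. Let $x'$ be real and $x'-1=O(1/A)$. As in (\ref{ImD}),
$\im I_f(x')$ is half the integral over $y$ along the line $\tau=T+iy$.
Cauchy's estimates in the disc $|\tau-T|\le T/2$, together with (\ref{cos})
and (\ref{reg}), give $S^{(k)}=O(T^{1-k})$ and $f^{(k)}=O(f(T)T^{-k})$ for
$k\le4$ and $|\tau-T|\le T/4$. Hence $\nu=TS''(T)$ satisfies
$2/3\le\nu\le C$.

Put $y=v\sqrt T$ and divide the integrand by its value at $y=0$. For
$|v|\le T^{1/6}$, Taylor's formula turns the quotient into
\[
e^{-\nu v^2/2}\Big[1+\frac{i(\alpha_1v+\alpha_3v^3)}{\sqrt T}
+O\Big(\frac{1+v^6}T\Big)\Big],\qquad \alpha_1,\alpha_3=O(1).
\]
The odd term integrates to zero. For $|v|>T^{1/6}$ the modulus of the
quotient is at most $C(1+|v|)^Ne^{-v^2/3}$, by (\ref{key}), (\ref{size}) and
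(\ref{reg}). The argument applies equally to $w=P/\tau$. Thus
\begin{equation}\label{saddle}
\im I_f(x')=f(T)\,Y\,[1+O(1/A)],\qquad \im D(x')=w(T)\,Y\,[1+O(1/A)],
\end{equation}
with the common factor $Y=[\pi/2S''(T)]^{1/2}\exp[S(T)-x'T]$.

Now take $x=\lambda_0$. From here on $A$ and $T$ without an argument refer to
this point, and we still use the units $\lambda_0=1$. Consider the map
$\Phi(\lambda)=\lambda+D(\lambda)/M$. By (\ref{I}) and (\ref{Dexp}),
\[
\Phi'(\lambda)=O(|\lambda-1|+1/A),\qquad \Phi(1)-1=O(1/A).
\]
So there is an absolute $\rho\le1/8$ such that, for large $A$, $\Phi$ maps
the disc $|\lambda-1|\le\rho$ into itself with $|\Phi'|\le1/2$. It has
exactly one fixed point $\lambda$ there. This is a simple zero of $D$, and
$\lambda-1=O(1/A)$. The iterates of the point $1$ stay within $O(1/A)$ of
it, where $\Phi'=O(1/A)$. Substituting the root in (\ref{Dexp}), we find
\[
\lambda=1+\delta+O(A^{-2}),\qquad
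\delta=\frac1M\int_0^\infty wSe^{-\tau}d\tau .
\]

To find the width, write $\lambda=x'+i\gamma$ and integrate $D'$ along the
vertical segment from $x'$ to $\lambda$:
\[
0=\im D(\lambda)=\im D(x')+\gamma\int_0^1\re D'(x'+is\gamma)\,ds .
\]
The last integral is $-M[1+O(1/A)]$. Hence (\ref{saddle}) gives
\begin{equation}\label{gam}
\gamma M=w(T)\,Y\,[1+O(1/A)] .
\end{equation}
The exponent in $Y$ is $S(T)-x'T=-A-\delta T+O(1/A)$.

We now restore the units. Put $Z_s=\sum_{n\ge0}(\lambda_0+nh)^{-s}$. The
integrals $M$ and $\delta$ are computed by expanding in powers of
$e^{-h\tau}$, with
$\coth(B\tau)/(1-e^{-h\tau})=\sum_{n\ge0}(2n+1)e^{-nh\tau}$:
\begin{equation}\label{delta}
M=\frac h4Z_{3/2},\qquad
\delta=\frac{5F_\parallel^2}{16}\frac{Z_{7/2}}{Z_{3/2}}
+\frac{F_\perp^2}{4h^2}\Big[2+3(h-2\lambda_0)\frac{Z_{5/2}}{Z_{3/2}}\Big].
\end{equation}

We have proved the following. \textit{There are absolute constants $A_*$ and
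$\rho$ such that, for $A=A(\lambda_0)\ge A_*$, the exact equation has a
single root in the disc $|\lambda-\lambda_0|\le\rho\lambda_0$. It is the
limit of the explicit sequence}
\begin{equation}\label{iter}
\lambda_{n+1}=\lambda_n+\frac{D(\lambda_n)}M,\qquad
|\lambda-\lambda_n|\le\lambda_0\Big(\frac CA\Big)^{n+1}.
\end{equation}
\textit{Its real part is $\lambda_0+\delta+O(\lambda_0/A^2)$, and the width is}
\begin{equation}\label{width}
\Gamma=\frac{2\sqrt2\;\exp(-A-\delta T)}
{(1-e^{-hT})\,Z_{3/2}\,\sqrt{TS''(T)}}\,
\Big[1+O\Big(\frac1A\Big)\Big],
\end{equation}
\textit{uniformly in $h$, $\varphi$, $\kappa$ and $\sigma$.}

Since $S\le F^2\tau^3/12$, we always have $A\ge4\lambda_0^{3/2}/3F$. In the
units $\lambda_0=1$ the factor before the exponential in (\ref{width}) is
$\asymp(1+hT)/[T(1+h)]\le1$. Also $\delta>0$, so
$0<\Gamma\le C\lambda_0e^{-A}$.

Let us show that no narrow level is lost by assuming $A$ to be large. Take any
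sequence of parameters $(F,h,\varphi,\kappa)$ and of roots $x_j+i\gamma_j$ of
$D$ with $x_j>0$ and $\gamma_j/x_j\to0$. We claim first that
$A(x_j)\to\infty$.

Suppose that $A(x_j)$ is bounded along a subsequence. Choose the units so
that $S(1)=1$. Then
\[
S(\tau)=a\tau^3+(1-a)\tau^2L(B\tau)/L(B),\qquad0\le a\le1,
\]
and $x_j\le A(x_j)+1$ is bounded. We may therefore assume that
$x_j\to x\ge0$, $\gamma_j\to0$, $a$ converges, and $B$ converges in
$[0,\infty]$. Use (\ref{D}) with $c=1$ and divide it by $1+h$. On $[0,1]$ the
integrand is bounded by a constant times $\tau^{-1/2}$. On the vertical ray
(\ref{key}) gives an integrable majorant. So we can pass to the limit in
$(D-\kappa)/(1+h)$ under the integral sign.

If $B$ has a finite limit, the imaginary part of the result is
$\im D(x)/(1+h)$ for a limiting configuration with $F>0$. If $B\to\infty$, it
is $J_{a,1-a}(x)$. Both are positive by (\ref{pos}). But at a root
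$D-\kappa=-\kappa$ is real. This contradiction proves the claim.

Now choose the units so that $x_j=1$. Formula (\ref{Dexp}) applies and gives
$D_0(1)=o(M)$. Since $D_0'=-M[1+O(|\lambda-1|)]$, the zero $\lambda_0$ exists
and tends to $1$. By (\ref{A}) and (\ref{size}),
$A(\lambda_0)\ge A(1)(1-2|\lambda_0-1|)\to\infty$, and the root eventually
lies in the disc of uniqueness. Thus \textit{for every $A_1\ge A_*$ there is
$\eta>0$, depending only on $A_1$, with the following property. If $D$ has a
root with $\re\lambda>0$ and $|\Gamma|\le\eta\re\lambda$, then $A\ge A_1$ and
this root is (\ref{iter}).}

Let us compare (\ref{width}) with earlier work. For $\kappa=1$ and $F\to0$
at fixed $h/F$ we have $\lambda_0=1+h/2+O(h^2)$ and $\delta T\to0$. This is
the quasiclassical regime of Popov, Karnakov and Mur \cite{Pop}. The closest
later work is that of Karnakov \cite{Kar}. He derived a nonperturbative form
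of the golden rule for a short-range well and showed that the earlier results
need refinement in a strong magnetic field. Relation (\ref{gam}) is also of the
golden rule type. We have not compared our expressions with those of
\cite{AP,Kar} term by term, and we claim no priority for leading terms in
particular limits. What is added here is the uniform error bound, the
converse statement, and the inequalities of the next Section.

On the mathematical side, Gaussian lifetimes in two-dimensional crossed
fields were found for a point impurity in \cite{GM}, and upper bounds on the
width for a class of potentials in \cite{FK}. For three-dimensional crossed
fields and bounded potentials of compact support, the absence of eigenvalues
is proved in \cite{DQ}. These results do not give the sign of
$\partial\Gamma/\partial h$.

\begin{center}
\textbf{IV. Dependence of the exact width on the fields. Some particular
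configurations.}
\end{center}

An asymptotic formula cannot be differentiated without justification, so we
differentiate the exact equation. Differentiation under the integral sign is
allowed by (\ref{key}). Put $R[q]=I_{Pq}(\lambda)/I_P(\lambda)$, where
$\lambda$ is a simple root. For any parameter $\alpha$ of the fields,
$\partial\lambda/\partial\alpha=R[\tau^{-1}\partial_\alpha(\ln w+S)]$. From
(\ref{wS}) and (\ref{L}) we get
\begin{equation}\label{der}
\frac{\partial\lambda}{\partial B}=R[1-q_1]-R[q_2],\qquad
\frac{\partial\lambda}{\partial\sin^2\varphi}=-R[q_3],\qquad
\frac{\partial\lambda}{\partial F}=R[q_4].
\end{equation}
With $u=B\tau$, these functions and their orders on the positive axis are
\begin{gather*}
q_1=L(u)\asymp\frac u{1+u},\qquad 1-q_1\asymp\frac1{1+u},\qquad
q_4=\frac{2S}{F\tau},\\
q_2=F_\perp^2B\tau^4\sum_{n\ge1}\frac1{(u^2+\pi^2n^2)^2}
\asymp\frac{F_\perp^2B\tau^4}{(1+u)^3},\\
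q_3=\frac{F^2\tau^2}2\sum_{n\ge1}\frac{u^2}{\pi^2n^2(u^2+\pi^2n^2)}
\asymp\frac{F^2\tau^2u^2}{(1+u)^2}.
\end{gather*}
We take $B>0$ and omit $q_2$ if $\varphi=0$.

For each of these five functions $q$ the product $Pq$ is regular. The second
condition in (\ref{reg}) follows from the stated orders and from (\ref{hom}).
The first follows from (\ref{cos}) for $q_1,\dots,q_4$. For $1-q_1$ we use
$|1-L(B\tau)|\le1+|\tau|/c$ if $Bc\le1$. If $Bc\ge1$ we use
$|1-L(z)|=|1/z-2/(e^{2z}-1)|\le2/\re z$.

Let $A\ge A_*$, and return to the units $\lambda_0=1$ with
$\lambda=x'+i\gamma$. For $f=Pq$ we have $I_f'=-I_{\tau f}=O(f(1))$, so
$\im I_f(\lambda)=\im I_f(x')+O(\gamma f(1))$. Comparing (\ref{saddle}) with
(\ref{gam}), and using (\ref{I}) for the real part, we obtain
\begin{gather*}
\im I_{Pq}(\lambda)=\gamma MT\Big[q(T)+O\Big(\frac{q(T)+q(1)}A\Big)\Big],\\
\re I_{Pq}(\lambda)=M\bar q\,[1+O(1/A)],\qquad
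\bar q=I^0_{Pq}(1)/M\asymp q(1).
\end{gather*}
The same holds for $q=1$, where $\bar q=1$, and
$|I_P(\lambda)|^2=M^2[1+O(1/A)]$. Taking the quotient gives
\begin{equation}\label{ImR}
\im R[q]=\gamma T\Big[q(T)-\bar q+O\Big(\frac{q(T)+q(1)}A\Big)\Big].
\end{equation}
The error carries the exponentially small factor $\gamma$ and is proportional
to $q$ itself. So it remains harmless when $q\to0$, as happens for $B\to0$.
By (\ref{ImR}), $\im R[q]>0$ if $q(1)/q(T)$ is small enough, and $\im R[q]<0$
if $q(T)/q(1)$ is small enough.

For $q_2$, $q_3$ and $q_4$ we have $q(1)/q(T)=O(1/T)$, so $\im R[q]>0$. For
the remaining term there are two cases. If $B\le T^{-1/2}$, then
\[
\frac{q_1(1)}{q_1(T)}\asymp\frac{1+BT}{T(1+B)}\le\frac2{\sqrt T},
\]
so $\im R[1-q_1]=-\im R[q_1]<0$. If $B\ge T^{-1/2}$, then
\[
\frac{1-q_1(T)}{1-q_1(1)}\asymp\frac{1+B}{1+BT}\le\frac2{\sqrt T},
\]
and again $\im R[1-q_1]<0$. We enlarge $A_*$ if necessary and substitute
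these signs in (\ref{der}). It follows that \textit{for $A\ge A_*$ and $h>0$
the exact width satisfies}
\begin{equation}\label{mono}
\frac{\partial\Gamma}{\partial h}<0,\qquad
\frac{\partial\Gamma}{\partial\sin^2\varphi}<0,\qquad
\frac{\partial\Gamma}{\partial F}>0
\end{equation}
\textit{for every $\kappa$, every angle and every spin projection.}

As $h$ grows, $w$ increases on the positive axis, and so does $\lambda_0$. At
the same time $S$ does not increase. Hence $A$ increases with $h$. Once the
condition $A\ge A_*$ holds, it therefore holds in all stronger magnetic
fields, and the width decreases strictly from there on. If
$F\le4\kappa^3/(3A_*)$, this is so on the whole half-line $h\ge0$.

Let us turn to the critical electric field, which was found in \cite{RMA}
for $h=0$. Let $\xi=0.3027\ldots$ be the positive root of $\zeta(1/2,\xi)=0$
(see \cite{KT} for its value). For $\kappa\ge0$, formula (\ref{D0}) and the
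inequalities $1\le h\tau/(1-e^{-h\tau})\le e^{h\tau/2}$ give
\[
\max(\kappa^2,\xi h)\le\lambda_0\le\kappa^2+h/2 .
\]
Put $\beta=F/\lambda_0^{3/2}$. In the units $\lambda_0=1$ we have
$B\le1/(2\xi)$, so $S(\tau)\ge C^{-1}\beta^2\tau^3/(1+\tau)$. Together with
$S(T)\le T/2$ this gives
\[
\frac4{3\beta}\le A\le C\Big(\frac1\beta+\frac1{\beta^2}\Big).
\]
Fix a sufficiently small $\eta>0$. Define $F_{cr}$ as the supremum of the
fields in which some level with $\re\lambda>0$ has
$\Gamma\le\eta\re\lambda$. (The criterion of \cite{RMA} has $\eta$ of order
unity.) The direct and converse statements of Section III then give
\begin{equation}\label{crit}
F_{cr}\asymp(|W_0|+\hbar\omega_H)^{3/2},
\end{equation}
with constants that depend only on $\eta$.

Next let $h/\lambda_0$ stay between two positive constants while
$\beta\to0$; the error bounds may now depend on these constants and on
$\varphi$. Near $\tau=T$ the function $S$ and its derivatives differ by
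exponentially small terms from those of the polynomial
$F_\parallel^2\tau^3/12+F_\perp^2(\tau^2/2h-\tau/h^2)$. For a fixed angle
$\varphi<\pi/2$ we have $T=(2\sqrt{\lambda_0}/F_\parallel)[1+O(\beta)]$,
$TS''(T)=2\lambda_0[1+O(\beta)]$ and $\delta T=O(\beta)$. Formula
(\ref{width}) becomes
\begin{equation}\label{tilt}
\Gamma=\frac{2+O(\beta)}{\sqrt{\lambda_0}\,Z_{3/2}}
\exp\Big(-\frac{4\lambda_0^{3/2}}{3F\cos\varphi}
+\frac{2\lambda_0}h\tan^2\varphi\Big).
\end{equation}
For crossed fields the polynomial gives $T=h\lambda_0/F^2+1/h$ and
$A=h\lambda_0^2/2F^2+\lambda_0/h+O(\beta^2)$. Here $\delta T$ does not tend
to zero, so the Stark shift changes the width by a finite factor however weak
the electric field is:
\begin{equation}\label{cross}
\Gamma=\frac{2\sqrt2+O(\beta^2)}{\sqrt{\lambda_0}\,Z_{3/2}}
\exp\Big\{-\frac{h\lambda_0^2}{2F^2}
-\frac{3\lambda_0}{4h}\Big[2+(h-2\lambda_0)\frac{Z_{5/2}}{Z_{3/2}}\Big]\Big\}.
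\end{equation}
The transition between (\ref{tilt}) and (\ref{cross}) is described by
(\ref{width}).

These formulas include the limit $h\to\infty$ at any fixed $F$ and $\kappa$,
since then $\lambda_0/h\to\xi$ and $\beta\to0$. For scalar and spinor
particles alike,
\begin{equation}\label{strong}
\ln\Gamma\sim-\frac{4(\xi h)^{3/2}}{3F\cos\varphi}\quad(\varphi<\pi/2),\qquad
\ln\Gamma\sim-\frac{\xi^2h^3}{2F^2}\quad(\varphi=\pi/2).
\end{equation}
The linear growth found in \cite{RMA} can now be explained. For $\kappa=1$
and a definite spin, equation (16) of that paper reads
$(-W)^{1/2}-1=D\big(1+(1/2+\sigma)h\big)$. For $\sigma=-1/2$ it evaluates $D$
at the fixed depth $\lambda=1$, where $\im D$ is asymptotically proportional
to $h$ in parallel fields. The true depth, however, is close to
$\lambda_0\ge\xi h$. The explicit equation that remains valid in a strong
magnetic field is the first step of (\ref{iter}),
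$\lambda\approx\lambda_0+D(\lambda_0)/M$.

Finally, stabilization also takes place in the opposite limit
$F\gg(\kappa^2+h)^{3/2}$, where the level is broad. Choose the units $F=1$,
so that $\kappa,B\to0$. At $\kappa=B=0$ we turn the contour to the ray
$\tau=se^{i\pi/3}$ and put $\lambda=\mu e^{2\pi i/3}$. The equation becomes
\begin{equation}\label{mu}
\int_0^\infty s^{-3/2}\big(e^{\mu s-s^3/12}-1\big)\,ds=0 .
\end{equation}
The left side has a positive derivative in real $\mu$ and is negative at
$\mu=0$. At $\mu=1$ we bound the bracket from below by $s-s^3/12$ for
$s<\sqrt{12}$ and by $-1$ elsewhere. The integral then exceeds
$\frac85\,12^{1/4}-2\cdot12^{-1/4}>0$. So there is a simple root with
$0<\mu<1$. It is the strong-field solution of the purely electric problem
(cf.\ \cite{Man}), and it persists for small $\kappa$ and $B$.

Let $m_k$ be the moments of the normalized weight
$s^{-1/2}e^{\mu s-s^3/12}$. As $B\to0$ we have $q_1/B\to\tau/3$ and
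$q_2/B\to\tau^4\sin^2\varphi/90$. Bounds (\ref{cos}) and (\ref{key}) allow
us to pass to the limit in (\ref{der}), uniformly in $\varphi$:
\[
\frac{\partial\Gamma}{\partial B}
=-\sqrt3\,B\Big[\frac{m_1}3-\frac{m_4}{90}\sin^2\varphi+o(1)\Big].
\]
Integration by parts gives $m_3=2+4\mu m_1$ and $m_4=6m_1+4\mu m_2$, and it
turns (\ref{mu}) into $m_2=4\mu$. By the Cauchy--Schwarz inequality,
$m_1\le\sqrt{m_2}<2$ and $m_2^2\le m_1m_3$. Hence $m_3<10$ and
$m_4=6m_1+m_2^2<16m_1$. The bracket is positive, so
$\partial\Gamma/\partial h<0$ for this root as well, at every angle.

For a bound well ($\kappa>0$) the magnetic field thus reduces the exact width
both when $F/(\kappa^2+h)^{3/2}$ is small and when it is large. We have not
determined the sign for the broad levels between these two regions, and we
have not evaluated the constant $A_*$. For every narrow level below the
threshold the question is settled by (\ref{mono}): a magnetic field of any
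strength and direction stabilizes it, whatever the spin of the particle.

\end{document}
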